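\documentclass{article}
\usepackage{amsfonts,amsmath,amsthm}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmrk}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\mP}{\mathcal{P}}
\newcommand{\mS}{\mathcal{S}}
\newcommand{\pmi}{\mathbf{p}_-}
\newcommand{\ppl}{\mathbf{p}_+}
\newcommand{\abs}[1]{\left\vert #1\right\vert}

\title{A Short Existence Proof for a Degenerate Isoperimetric Problem with Two Wells}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent{\bf Abstract:} We give a short proof of a theorem of Alama, Bronsard, Contreras, Dadok and Sternberg: if a conformal factor on the plane vanishes at two non-degenerate wells, and the area-constrained length problem is solvable near each well, then the wells are joined by a shortest curve of any prescribed Euclidean area. We cut a minimizing sequence into a bounded number of arcs and pass to the limit before using any one-well minimizer. The surgery on the sequence and the arclength estimates of the original proof are then unnecessary, and the hypothesis on arclength can be dropped.

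\section{Introduction}

Let $F:\R^2\to[0,\infty)$ be continuous and vanish at exactly two points, the wells $\pmi$ and $\ppl$. By a \emph{curve} we mean a Lipschitz map from a compact interval to $\R^2$. The \emph{energy} and the \emph{area} of a curve $\gamma=(\gamma^{(1)},\gamma^{(2)})$ are
\[
E(\gamma):=\int F(\gamma)\abs{\gamma'}\,dt
\qquad\text{and}\qquad
\mP(\gamma):=-\int\gamma^{(2)}(\gamma^{(1)})'\,dt .
\]
Both are invariant under increasing reparametrization and additive under concatenation. Reversing a curve preserves $E$ and changes the sign of $\mP$. Given $A_0\in\R$, we ask whether the infimum
\begin{equation}\label{isop}
m_*:=\inf_{\mS_{A_0}}E
\end{equation}
is attained, where $\mS_{A_0}$ is the set of curves $\gamma:[0,1]\to\R^2$ with $\gamma(0)=\pmi$, $\gamma(1)=\ppl$ and $\mP(\gamma)=A_0$. The difficulty is that near a well the energy does not control Euclidean length, so a minimizing sequence can wind around the well and lose area in the limit.

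This problem was posed by Alama, Bronsard, Contreras, Dadok and Sternberg \cite{ABCDS}, who used its solutions to build traveling waves for the system $iu_t=\Delta u-\nabla W(u)$ with $W=F^2$. Their main result, \cite[Theorem 3.1]{ABCDS}, says that \eqref{isop} has a minimizer for every $A_0$ provided that the wells are non-degenerate and that the corresponding one-well problems have minimizers of controlled Euclidean length. Dadok and Sternberg \cite{DS} later recast \eqref{isop} as a geodesic problem for a singular Carnot--Carath\'eodory metric on $\R^3$. They obtained minimizers for general smooth non-degenerate potentials when $A_0$ is close to the area of an unconstrained geodesic, and showed that existence can fail for other values. Their criterion for existence at all values of $A_0$ does not cover quadratic wells, and we know of no proof of the theorem of \cite{ABCDS} other than the original one. For the problem without the area constraint, see \cite{MS,S,ZS}.

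The proof in \cite{ABCDS} rebuilds the minimizing sequence so that its Euclidean length becomes bounded. The two ends of each curve are replaced by one-well minimizers, the remaining visits to the wells are sorted by depth, and the deepest ones are rerouted through further one-well minimizers in an iterative procedure. Since the data of the inserted curves vary along the sequence, their lengths have to be estimated uniformly.

We take the limit first. After cutting the minimizing sequence into a bounded number of arcs, we need only one curve for each sequence of arcs, with the limiting endpoints and area and with no more energy. Away from the wells the direct method supplies it. At a well, the one-well minimizer for the \emph{limiting} data does. Finitely many curves are used in all, so there is no length to estimate. The result, Theorem \ref{mainiso}, contains the theorem of \cite{ABCDS} and assumes no bound on arclength.

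Several ingredients come from \cite[Section 3]{ABCDS}: counting crossings of an annulus, splitting an arc at its closest approach to a well, the area bound \eqref{areabd}, and the use of short segments and small loops to adjust endpoints and area. Continuity of the infimum with respect to endpoints and area, which is the idea behind Lemma \ref{near}, is also used in \cite{DS}. What is new is the order of the argument, which removes the surgery and the length estimates.

Section 2 contains the hypotheses and two lemmas on sequences of arcs, and Section 3 proves the theorem. Section 4, which is not needed for that proof, checks the one-well hypothesis for quadratic wells. No result from the papers cited above is used.

\section{Arcs away from a well and near a well}

\subsection{Hypotheses}

Write $d(p):=\min\{\abs{p-\pmi},\abs{p-\ppl}\}$. We make two assumptions.

\begin{enumerate}
\item[(F)] There is a $c>0$ such that $F(p)\geq c\min\{1,d(p)\}$ for all $p\in\R^2$.
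\item[(A)] Each well $q$ has a neighborhood $B_q$ such that, for every $x\in B_q\setminus\{q\}$ and every $A\in\R$, the energy has a minimizer among the curves in $B_q$ that run from $x$ to $q$ and have area $A$.
\end{enumerate}

These follow from the hypotheses of \cite[Theorem 3.1]{ABCDS}. There $F^2$ is smooth in a ball about each well, has positive definite Hessian at the wells, and is bounded away from zero outside the balls; together with continuity, this gives (F). Assumption A of that paper is (A), with the $B_q$ balls, plus a bound on the Euclidean length of the minimizer. The competitors there are locally Lipschitz on $[0,1]$, hence Lipschitz, so the admissible class is also the same.

Fix $r\in(0,1/2)$ so small that the closed discs $D_q$ of radius $2r$ about the two wells are disjoint and satisfy $D_q\subset B_q$. The set $\{d\leq 2r\}$ is the union of these discs, and $F(p)\geq c\abs{p-q}$ on $D_q$.

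\subsection{Substitutes}

\begin{defn}\label{subs}
A curve $\sigma$ is a \emph{substitute} for a sequence of curves $\sigma_j$ if the initial points, the terminal points and the areas of the $\sigma_j$ converge to those of $\sigma$, and $E(\sigma)\leq\liminf_j E(\sigma_j)$.
\end{defn}

The curves $\sigma_j$ themselves need not converge to $\sigma$. The relation is preserved when we pass to a subsequence or reverse all the curves.

\begin{lemma}\label{far}
Let $\sigma_j$ be curves with bounded energy and convergent endpoints, contained in $\{d\geq\delta\}$ for some $\delta>0$. Then a subsequence has a substitute.
\end{lemma}

\begin{proof}
By (F) the Euclidean lengths are bounded. Parametrized on $[0,1]$ with constant speed, the $\sigma_j$ are therefore uniformly bounded and uniformly Lipschitz. Along a subsequence, $\sigma_j$ converges uniformly to a curve $\sigma$, and $\sigma_j'\rightharpoonup\sigma'$ weakly in $L^2$. Hence $\mP(\sigma_j)\to\mP(\sigma)$, and $F(\sigma_j)\sigma_j'\rightharpoonup F(\sigma)\sigma'$ weakly in $L^1$. Weak lower semicontinuity of the $L^1$ norm gives $E(\sigma)\leq\liminf_j E(\sigma_j)$.
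\end{proof}

\begin{lemma}\label{near}
Let $q$ be a well, and let $\sigma_j$ be curves in $D_q$ with bounded energy, running from $x_j\to x\neq q$ to $y_j\to q$. Then a subsequence has a substitute.
\end{lemma}

\begin{proof}
Writing $\sigma_j^{(2)}=(\sigma_j^{(2)}-q^{(2)})+q^{(2)}$ in the definition of $\mP$, we find
\begin{equation}\label{areabd}
\abs{\mP(\sigma_j)}\leq\int\abs{\sigma_j-q}\abs{\sigma_j'}\,dt+\abs{q}\abs{y_j-x_j}
\leq\frac{E(\sigma_j)}{c}+4r\abs{q}.
\end{equation}
So along a subsequence the areas converge to some $A\in\R$. Let $\sigma$ be the minimizer that (A) provides for $x$ and $A$.

Extend $\sigma_j$ by the segments from $x$ to $x_j$ and from $y_j$ to $q$. The extended curve has area $A-\varepsilon_j$, where $\varepsilon_j\to0$. Append a circle through $q$ of radius $\sqrt{\abs{\varepsilon_j}/\pi}$, oriented so that its area is $\varepsilon_j$. For large $j$ the result lies in $D_q$, runs from $x$ to $q$ and has area $A$, so it competes with $\sigma$. The total length of the added pieces tends to zero, and thus $E(\sigma)\leq E(\sigma_j)+o(1)$.
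\end{proof}

\section{The two-well problem}

\begin{thm}\label{mainiso}
Assume (F) and (A). Then for every $A_0\in\R$ there is a curve $\gamma_*\in\mS_{A_0}$ with $E(\gamma_*)=m_*$.
\end{thm}

\begin{proof}
The segment from $\pmi$ to $\ppl$ followed by a suitable circle belongs to $\mS_{A_0}$, so $m_*<\infty$. Let $\{\gamma_j\}\subset\mS_{A_0}$ be a minimizing sequence.

\medskip\noindent 1. Cutting the curves.

\smallskip
Cut $\gamma_j$ at the first time when $d(\gamma_j)=2r$, at the next time when $d(\gamma_j)=r$, at the next time when $d(\gamma_j)=2r$, and so on. The resulting arcs alternate between \emph{inner} arcs, each contained in one of the discs $D_q$, and \emph{outer} arcs, contained in $\{d\geq r\}$. An outer arc has length at least $r$ and hence energy at least $cr^2$, so the number of arcs is bounded independently of $j$. The first and last arcs are inner and have an endpoint at a well. Cut each of the other inner arcs once more, at a point where $d$ is smallest (one half may be a constant curve). Every arc now has two properties:
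\begin{enumerate}
\item[(a)] the minimum of $d$ along the arc is attained at an endpoint;
\item[(b)] if $d<r$ at one endpoint, then $d\geq r$ at the other, and the arc lies in one of the discs $D_q$.
\end{enumerate}
All cut points lie in the compact set $\{d\leq2r\}$. Passing to a subsequence, we may assume that each $\gamma_j$ consists of the same number $N$ of arcs $\sigma_j^1,\dots,\sigma_j^N$, and that for each $k$ the endpoints of $\sigma_j^k$ converge.

\medskip\noindent 2. Joining the substitutes.

\smallskip
Fix $k$. If neither endpoint of $\sigma_j^k$ tends to a well, then by (a) Lemma \ref{far} applies for large $j$. If one endpoint tends to a well, then by (b) Lemma \ref{near} applies for large $j$, either to the arcs or to their reversals. After $N$ extractions we therefore have a substitute $\sigma^k$ for each sequence $\{\sigma_j^k\}_j$.

The curve $\sigma^k$ ends where $\sigma^{k+1}$ begins, namely at the limit of the $k$th cut points. So $\sigma^1,\dots,\sigma^N$ concatenate to a curve $\gamma_*$ from $\pmi$ to $\ppl$, which we parametrize on $[0,1]$. It satisfies
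\[
\mP(\gamma_*)=\sum_{k=1}^N\lim_j\mP(\sigma_j^k)=A_0,
\qquad
E(\gamma_*)\leq\sum_{k=1}^N\liminf_jE(\sigma_j^k)\leq\lim_jE(\gamma_j)=m_*.
\]
Thus $\gamma_*\in\mS_{A_0}$ and $E(\gamma_*)=m_*$.
\end{proof}

\begin{rmrk}
If $F$ has any finite number of wells and $d$ denotes the distance to the nearest one, the same proof gives a minimizer between any two distinct wells.
\end{rmrk}

\section{Application to quadratic potentials}

The principal example in \cite{ABCDS} is a potential that is exactly quadratic near its wells. For completeness we verify (A) in that case. The argument is the calibration of \cite[Theorem 2.5]{ABCDS}, written in complex notation.

\begin{prop}\label{quad}
If $F^2$ is a positive definite quadratic form in $p-q$ near the well $q$, then (A) holds at $q$.
\end{prop}

\begin{proof}
An orientation-preserving rigid motion changes the area of a curve by an amount depending only on its endpoints. We may thus take $q=0$ and $F^2=\lambda_1^2p_1^2+\lambda_2^2p_2^2$ near $0$, with $0<\lambda_1\leq\lambda_2$. Identify $\R^2$ with $\C$ and set
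\[
f(p):=\lambda_1p_1+i\lambda_2p_2,\qquad h(p):=\tfrac12(\lambda_1p_1^2+\lambda_2p_2^2).
\]
Let $B_q$ be an ellipse $\{h<h_0\}$ small enough that $F=\abs{f}$ on it. Since
\[
\bar f\,dp=dh+i\big(\lambda_1\,d(p_1p_2)-(\lambda_1+\lambda_2)\,p_2\,dp_1\big),
\]
a curve $\sigma$ from $x\neq0$ to $0$ has area $A$ if and only if
\begin{equation}\label{calib}
\int_\sigma\bar f\,dp=\zeta:=-h(x)+i\big((\lambda_1+\lambda_2)A-\lambda_1x_1x_2\big).
\end{equation}
Every competitor in $B_q$ therefore has energy at least $\abs{\zeta}$.

Now solve the linear system $z'=\zeta f(z)$, $z(0)=x$, for $t\geq0$. Then $\overline{f(z)}\,z'=\zeta\abs{f(z)}^2$, and taking real parts gives
\[
\frac{d}{dt}h(z)=-h(x)\abs{f(z)}^2\leq-2\lambda_1h(x)\,h(z).
\]
So $z$ stays in $B_q$ and decays exponentially. In particular it has finite length, and parametrized by arclength it is a curve from $x$ to $0$. Integrating the last equality yields $\int_0^\infty\abs{f(z)}^2\,dt=1$. Hence $z$ satisfies \eqref{calib} and $E(z)=\abs{\zeta}$, so $z$ is a minimizer.
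\end{proof}

Combining Proposition \ref{quad} with Theorem \ref{mainiso}, we recover the unconditional existence result of \cite{ABCDS}.

\begin{cor}
Suppose that $F^2$ is a positive definite quadratic form in $p-q$ near each well $q$, and that $\liminf_{\abs{p}\to\infty}F(p)>0$. Then \eqref{isop} has a minimizer for every $A_0\in\R$.
\end{cor}

\begin{thebibliography}{9}

\bibitem{ABCDS} Alama, S.; Bronsard, L.; Contreras, A.; Dadok, J.; Sternberg, P. A degenerate isoperimetric problem and traveling waves to a bistable Hamiltonian system. {\it Comm. Pure Appl. Math.} {\bf 70} (2017), no. 2, 340--377. Numbering refers to arXiv:1504.00423.

\bibitem{DS} Dadok, J.; Sternberg, P. A degenerate isoperimetric problem in the plane. {\it J. Geom. Anal.} {\bf 28} (2018), doi:10.1007/s12220-017-9902-4. arXiv:1607.08463.

\bibitem{MS} Monteil, A.; Santambrogio, F. Metric methods for heteroclinic connections. {\it Math. Methods Appl. Sci.} {\bf 41} (2018). arXiv:1602.05487.

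\bibitem{S} Sternberg, P. Vector-valued local minimizers of nonconvex variational problems. {\it Rocky Mountain J. Math.} {\bf 21} (1991), no. 2, 799--807.

\bibitem{ZS} Zuniga, A.; Sternberg, P. On the heteroclinic connection problem for multi-well gradient systems. {\it J. Differential Equations} {\bf 261} (2016). arXiv:1604.03645.

\end{thebibliography}
\end{document}
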